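\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\allowdisplaybreaks

\begin{document}

\title{\LARGE \bf Accelerated Fenchel Dual Gradient Methods with Optimal Rates over Time-varying Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fenchel dual gradient method of Wu and Lu solves constrained, strongly convex and possibly nonsmooth problems over $B$-connected time-varying networks of $n$ agents, with primal errors $O(1/\sqrt{k})$ after $k$ communication rounds. We determine the optimal rate for this problem, including its dependence on $n$ and $B$. An accelerated method that sends one vector per round comes within $O(n^2B/k)$ of the solution, with dual, objective and consensus errors $O(n^4B^2/k^2)$. After an initial period, a variant attains the same orders without knowing any global parameter. We prove that no linear method with preset coefficients does better, whatever its memory and message length. Among all methods that combine vectors linearly with arbitrary coefficients, the optimal factor is $nB$ in place of $n^2B$. It is attained, also on directed networks, by adding $O(n)$ scalars to the messages. Along the way, we show that Metropolis averaging needs only $O(n^2B)$ rounds on every $B$-connected network.
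\end{abstract}

\section{Introduction}\label{sec:intro}

Estimation, resource allocation and control problems often require a group of agents to minimize the sum of their private costs subject to their private constraints. When the communication links change over time, the main cost of solving such a problem is the number of rounds in which neighbors exchange messages. The standard network model is $B$-connectivity, under which the links of each window of $B$ rounds together form a connected graph.

For smooth unconstrained problems, fast methods for time-varying networks are available \cite{DIGing,ADOM,Kovalev21,LiLin}. For strongly convex nonsmooth costs with local constraints, Wu and Lu \cite{WuLu} proposed the Fenchel dual gradient method. They proved that its dual error is $O(1/k)$ and that its distance to the solution, objective error and consensus error are $O(1/\sqrt k)$. A recent version with Anderson acceleration \cite{LiuWu} has the same guaranteed orders. Faster rates are known in related settings. Hamedani and Aybat \cite{Hamedani} treat composite costs with conic constraints, and obtain errors $O(1/N^2)$ from $O(N\ln N)$ rounds. Yufereva et al.\ \cite{Yufereva} need $O(\chi\epsilon^{-1/2}\ln(1/\epsilon))$ rounds for accuracy $\epsilon$, for differentiable costs on a common constraint set and graphs that are connected in every round, with condition number $\chi$. Kovalev et al.\ \cite{Kovalev24} need $O(\chi\epsilon^{-1/2})$ rounds for unconstrained Lipschitz costs with a quadratic regularizer, using only subgradients, and show that this is optimal in $\chi$.

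These results do not determine the dependence on the number $n$ of agents. The lower bounds in \cite{Kovalev21,Kovalev24} use graphs with $\chi=\Theta(n)$, whereas $\chi$ can be of order $n^2$ even when $B=1$. The gap is already present for averaging. Metropolis weights need $O(n^2)$ rounds when $B=1$ \cite{Olshevsky,CharronBost}. For general $B$, the analysis in \cite{NOOT} gives $O(n^3B)$ for these weights and $O(n^2B)$ for a state-dependent load-balancing scheme. A quadratic lower bound holds for smooth updates without memory \cite{OT}. However, memory yields linear time on fixed graphs \cite{Olshevsky} and also helps on slowly varying ones \cite{Dvinskikh}.

In this paper, we find the optimal rate under the assumptions of \cite{WuLu}. We first develop a linear method with distance $O(n^2B/k)$ and remaining errors $O(n^4B^2/k^2)$. It needs no smoothness, Lipschitz continuity or compactness, and its bounds have no logarithmic factor. We then remove the need to know $n$, $B$ or the smallest convexity parameter. Next, we show that coded messages reduce the factor $n^2B$ to $nB$. Finally, we prove that $n^2B$ is optimal for linear methods with preset coefficients, and that $nB$ is optimal in the usual linear-span model. To our knowledge, the quadratic lower bound for methods with memory and the $O(n^2B)$ bound for Metropolis weights are new.

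Several ingredients come from earlier work. The dual formulation is that of \cite{WuLu}, the momentum scheme is a standard form of Nesterov's method \cite{Nesterov,Tseng}, and the buffer that stores averaging errors is the error feedback of \cite{ADOM}. The coded averaging step is a real-valued version of the network coding protocols in \cite{Haeupler,HK}. The hard objective is Nesterov's tridiagonal quadratic, split between two groups of agents as in \cite{AS15,Scaman}.

Section~\ref{sec:prob} states the problem and Section~\ref{sec:alg} presents three algorithms. Section~\ref{sec:conv} gives their convergence rates, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $e_j$ for the $j$th unit vector, and $\mathbf{1}_n$ for the all-one vector. A bold symbol $\bx\in\R^{nd}$ stacks the vectors $x_1,\ldots,x_n\in\R^d$. The consensus subspace is $S=\{\bx:x_1=\cdots=x_n\}$, and $P$ is the orthogonal projection onto $S^\bot=\{\bw:\sum_iw_i=0\}$. Constants in $O(\cdot)$ are absolute whenever $L$ and $R$, defined below, are displayed.

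\section{Problem Formulation}\label{sec:prob}

Each agent $i\in\V=\{1,\ldots,n\}$, $n\ge2$, holds a convex function $f_i:\R^d\to\R$ and a closed convex set $X_i\subseteq\R^d$. The agents seek the solution $x^\star$ of
\begin{align}
\underset{x\in\R^d}{\text{minimize}}\ \sum_{i\in\V}f_i(x)\qquad\text{subject to}\quad x\in\bigcap_{i\in\V}X_i.\label{eq:problem}
\end{align}

\begin{assumption}\label{asm:problem}
(a) For each $i\in\V$, $f_i$ is $\theta_i$-strongly convex on $X_i$, where $\theta_i>0$. (b) The set $\bigcap_{i\in\V}X_i$ has nonempty interior.
\end{assumption}

Let $L=\max_i1/\theta_i$. Communication takes place in rounds $k=0,1,\ldots$ over undirected graphs $\mathcal{G}^k=(\V,\mathcal{E}^k)$. In round $k$, node $i$ has neighbor set $\mathcal{N}_i^k$ and degree $\delta_i^k=|\mathcal{N}_i^k|$. We call an interval of rounds \emph{connected} if the union of its graphs is connected.

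\begin{assumption}[$B$-connectivity]\label{asm:B}
For some integer $B\ge1$, all the windows $\{tB,\ldots,(t+1)B-1\}$, $t\ge0$, are connected.
\end{assumption}

These are the hypotheses of the rate theorems in \cite{WuLu}. To cover weaker connectivity, let $\mu(k)$ be the largest number of disjoint connected intervals among the first $k$ rounds. Assumption~\ref{asm:B} gives $\mu(k)\ge\lfloor k/B\rfloor$. The infinite connectivity condition of \cite{WuLu}, under which only asymptotic convergence is proved there, is equivalent to $\mu(k)\to\infty$.

\section{Accelerated Fenchel Dual Gradient Algorithms}\label{sec:alg}

This section recalls the dual problem and builds three algorithms on it.

\subsection{Fenchel Dual Problem}

Let $X=X_1\times\cdots\times X_n$ and $F(\bx)=\sum_if_i(x_i)$. Problem \eqref{eq:problem} amounts to minimizing $F$ over $X\cap S$, with solution $\bx^\star$ and value $F^\star$. Define
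\begin{align*}
d_i(w)=\max_{x\in X_i}\{\langle w,x\rangle-f_i(x)\},\qquad D(\bw)=\sum_{i\in\V}d_i(w_i).
\end{align*}
Let $\tilde x_i(w)$ be the unique maximizer, and let $\tilde\bx(\bw)$ stack the vectors $\tilde x_i(w_i)$. As in \cite{WuLu}, node $i$ is able to evaluate $\tilde x_i$. The Fenchel dual problem is to minimize $D$ over $S^\bot$.

We use the following standard consequences of Assumption~\ref{asm:problem} \cite[Section III-A]{WuLu}. The function $D$ is convex, and its gradient $\nabla D=\tilde\bx$ is $L$-Lipschitz. The dual minimum $D^\star$ is attained and equals $-F^\star$. A point $\bw^\star\in S^\bot$ is optimal if and only if $\tilde\bx(\bw^\star)\in S$, in which case $\tilde\bx(\bw^\star)=\bx^\star$. We fix an optimum $\bw^\star$ of least norm and put $R=\|\bw^\star\|$. Since $F-\langle\bw,\cdot\rangle$ is $(1/L)$-strongly convex on $X$ with minimizer $\tilde\bx(\bw)$, we have
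\begin{align}
F(\bx)-F^\star&\ge\langle\bw^\star,\bx\rangle+\|\bx-\bx^\star\|^2/(2L),&&\forall\bx\in X,\label{eq:growthF}\\
D(\bw)-D^\star&\ge\|\tilde\bx(\bw)-\bx^\star\|^2/(2L),&&\forall\bw\in S^\bot.\label{eq:growthD}
\end{align}

All of our upper bounds follow from one inequality, which does not involve the solution.

\begin{lemma}\label{lem:cert}
Suppose Assumption~\ref{asm:problem} holds. If $\bw\in S^\bot$, $\bx\in X$ and $A>0$ satisfy
\begin{align}
D(\bw)+F(\bx)+\frac A2\|P\bx\|^2\le0,\label{eq:cert}
\end{align}
then $D(\bw)-D^\star\le R^2/(2A)$, $\|P\bx\|\le2R/A$ and $-2R^2/A\le F(\bx)-F^\star\le0$. Moreover, $\|\bx-\bx^\star\|^2$ and $\|\tilde\bx(\bw)-\bx^\star\|^2$ are at most $LR^2/A$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cert}.
\end{proof}

\subsection{Algorithms}

A round of (lazy) \emph{Metropolis averaging} is the update
\begin{align}
\xi_i^{k+1}=\xi_i^k+\sum_{j\in\mathcal{N}_i^k}\frac{\xi_j^k-\xi_i^k}{2\max\{\delta_i^k,\delta_j^k\}},\quad\forall i\in\V.\label{eq:metro}
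\end{align}
It preserves the sum of the values. Algorithm~\ref{alg:one} uses a fixed number $T$ of such rounds per stage to approximate the projection $P$ in Nesterov's method. The part of the gradient step that has not yet been averaged stays in the buffer $\bu^r$ and is applied later. For this reason, $T$ does not have to grow with the accuracy. In each round, a node sends one vector and its degree.

\begin{algorithm}[ht]
\caption{\small Accelerated Fenchel Dual Gradient Method}\label{alg:one}
\begin{algorithmic}[1]\small
\STATE \textbf{Initialization:} Each node $i$ sets $w_i^0=z_i^0=u_i^0=0$ and $\hat x_i^0=\tilde x_i(0)$.
\FOR{stage $r=0,1,\ldots$, with $\tau_r=2/(r+2)$ and $a_r=(r+1)/(8L)$,}
\STATE Each node $i$ computes $y_i^r=(1-\tau_r)w_i^r+\tau_rz_i^r$, \ $x_i^r=\tilde x_i(y_i^r)$ and $s_i^r=u_i^r+a_rx_i^r$.
\STATE \textbf{Averaging step:} The nodes run $T$ rounds of \eqref{eq:metro} from the values $s_i^r$. Node $i$ calls its result $u_i^{r+1}$.
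\STATE Each node $i$ sets $z_i^{r+1}=z_i^r-s_i^r+u_i^{r+1}$, \ $w_i^{r+1}=(1-\tau_r)w_i^r+\tau_rz_i^{r+1}$ and $\hat x_i^{r+1}=(1-\tau_r)\hat x_i^r+\tau_rx_i^r$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:one} needs $L$ and a large enough $T$, whereas the Metropolis version of the method in \cite{WuLu} needs no global information. Algorithm~\ref{alg:two} recovers this property. It guesses how many stages can be run in a given time, and then tests \eqref{eq:cert}. In a round of \emph{max-consensus}, each node takes the largest among its own and its neighbors' values, with vectors ordered lexicographically. The algorithm is deterministic and uses no node labels. Its messages contain at most one vector and two scalars.

\begin{algorithm}[ht]
\caption{\small Parameter-free Version}\label{alg:two}
\begin{algorithmic}[1]\small
\STATE \textbf{Initialization:} Each node $i$ sets $N_i=1$ and takes $(0,\tilde x_i(0))$ as its output.
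\FOR{phase $j=0,1,\ldots$, in which each of the next six lines lasts $2^j$ rounds,}
\STATE Run max-consensus on $N_i$ and on $1/\theta_i$. Each node calls its results $N$ and $L$.
\STATE Run $N$ stages of Algorithm~\ref{alg:one} from its initialization, with $T=2^j/N$. Let $w_i=w_i^N$, $\hat x_i=\hat x_i^N$ and $A=N(N+1)/(16L)$.
\STATE Run \eqref{eq:metro} from the values $\hat x_i$.
\STATE Run max-consensus on the results. Node $i$ calls its outcome $m_i$.
\STATE Run \eqref{eq:metro} from the scalars $c_i=d_i(w_i)+f_i(\hat x_i)-\langle w_i,m_i\rangle+\frac A4\|\hat x_i-m_i\|^2$.
\STATE Run max-consensus on the results. If its outcome is at most $0$, node $i$ \emph{accepts}: it takes $(w_i,\hat x_i)$ as its output and sets $N_i=\min\{4N,2^{j+1}\}$. Otherwise it keeps its output and sets $N_i=N$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:three} replaces the averaging step by an exact one. The nodes exchange random linear combinations of the vectors $s_j^r$, together with their coefficients, until they can solve for the average. A message has at most $2d+3n+1$ entries, which is $O(d)$ when $d\ge n$. No global parameter is needed here either.

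\begin{algorithm}[ht]
\caption{\small Version with Coded Averaging}\label{alg:three}
\begin{algorithmic}[1]\small
\STATE \textbf{Initialization:} Each node draws a label uniformly from $[0,1]$. Its \emph{roster} is the set of pairs (label, $\theta_j$) that it knows, initially only its own pair.
\STATE Each node runs Algorithm~\ref{alg:one}, reading $n$, $L$ and its index $i$ from its roster, sorted by label. On entering the averaging step of stage $r$, it sets $Z_i=\operatorname{span}\{(e_i,s_i^r)\}\subseteq\R^{n+d}$.
\FOR{round $k=0,1,\ldots$}
\STATE Each node $i$ sends its roster, its stage $r$, the vector $u_i^r$ and a fresh standard Gaussian vector in $Z_i$.
\STATE It merges the received rosters into its own, and restarts Algorithm~\ref{alg:one} if its roster has grown. It then discards the messages whose roster differs from its own.
\STATE It enlarges $Z_i$ by the Gaussian vectors received from nodes in the same stage $r$.
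\STATE If $Z_i$ contains a vector $(\mathbf{1}_n/n,u)$, or a node $j$ in stage $r+1$ has sent $u=u_j^{r+1}$, then node $i$ sets $u_i^{r+1}=u$ and finishes stage $r$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Convergence Analysis}\label{sec:conv}

We now bound the errors of the three algorithms in terms of communication rounds.

\subsection{Convergence rates under $B$-connectivity}

The first lemma shows that a connected interval always contracts the disagreement by a factor that depends only on $n$. Its proof starts from the idea in \cite{NOOT} of considering the first link that crosses a cut. The new point is that a crossing link with a small weight forces some other link nearby to dissipate energy.

\begin{lemma}\label{lem:metro}
Let $\boldsymbol\xi^k\in\R^{nd}$ follow \eqref{eq:metro}. Then $\|P\boldsymbol\xi^k\|$ is non-increasing. If the interval $\{k_0,\ldots,k_1-1\}$ is connected, then
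\begin{align*}
\|P\boldsymbol\xi^{k_1}\|^2\le\Bigl(1-\frac1{192n^2}\Bigr)\|P\boldsymbol\xi^{k_0}\|^2.
\end{align*}
In particular, under Assumption~\ref{asm:B}, any $T_0:=620n^2B$ consecutive rounds divide $\|P\boldsymbol\xi^k\|$ by at least $5$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:metro}.
\end{proof}

The second lemma shows that this constant contraction is enough for acceleration.

\begin{lemma}\label{lem:descent}
Suppose Assumption~\ref{asm:problem}(a) holds, and the averaging steps of Algorithm~\ref{alg:one} satisfy
\begin{align}
\bs^r-\bu^{r+1}\in S^\bot,\qquad\|P\bu^{r+1}\|\le\|P\bs^r\|/5,\qquad r=0,\ldots,N-1,\label{eq:mix}
\end{align}
where $N\ge1$. Then $\bw^N\in S^\bot$, $\hat\bx^N\in X$, and with $A_N=N(N+1)/(16L)$,
\begin{align}
D(\bw^N)+F(\hat\bx^N)+\frac{A_N}2\|P\hat\bx^N\|^2\le-\frac{\|\bw^N\|^2}{16NA_N}.\label{eq:master}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:descent}.
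\end{proof}

\begin{theorem}\label{thm:one}
Suppose Assumptions~\ref{asm:problem} and~\ref{asm:B} hold, and run Algorithm~\ref{alg:one} with $T\ge T_0$. After $k\ge T$ rounds, with $N=\lfloor k/T\rfloor$, the pair $(\bw,\bx)=(\bw^N,\hat\bx^N)$ lies in $S^\bot\times X$ and satisfies
\begin{equation}\label{eq:rates}
\begin{aligned}
&D(\bw)-D^\star\le\frac{8LR^2}{N^2},\qquad&&\max\{\|\bx-\bx^\star\|,\|\tilde\bx(\bw)-\bx^\star\|\}\le\frac{4LR}N,\\
&\|P\bx\|\le\frac{32LR}{N^2},&&-\frac{32LR^2}{N^2}\le F(\bx)-F^\star\le0.
\end{aligned}
\end{equation}
For $T=T_0$, the distance is thus $O(n^2BLR/k)$, and the dual and objective errors are $O(n^4B^2LR^2/k^2)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:descent}.
\end{proof}

Compared with \cite[Theorems 2 and 3]{WuLu}, the exponent of $k$ doubles for the dual error and the distance. It rises from $1/2$ to $2$ for the objective and consensus errors, which are now measured at the local weighted average $\hat\bx^N$. Each node evaluates $\tilde x_i$ only once per stage. If every round is known to multiply $\|P\boldsymbol\xi\|^2$ by at most $1-1/\chi$, then $T=\lceil4\chi\rceil$ already gives \eqref{eq:mix}. The resulting order $\chi^2/k^2$ is that of \cite{Kovalev24}, here with local constraints and without Lipschitz continuity, though with a stronger local oracle.

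\begin{rem}
Suppose the $f_i$ are merely convex and \eqref{eq:problem} has a solution $x^\star$. By Assumption~\ref{asm:problem}(b) and the subdifferential sum rule, some $\bw^\star\in S^\bot$ satisfies $F(\bx)-F^\star\ge\langle\bw^\star,\bx\rangle$ on $X$. Run $N$ stages on the costs $f_i+\|\cdot\|^2/(2N)$, with $L=N$. Then \eqref{eq:master} and weak duality give $F(\hat\bx^N)-F^\star+\frac N{32}\|P\hat\bx^N\|^2\le\|\bx^\star\|^2/(2N)$. Hence $\|P\hat\bx^N\|\le(32\|\bw^\star\|+4\|\bx^\star\|)/N$, and the objective and consensus errors are $O(n^2B/k)$ for a prescribed horizon $k$.
\end{rem}

\subsection{Convergence rates without global parameters}

The right-hand side of \eqref{eq:master} gives a margin that allows the test in Algorithm~\ref{alg:two} to succeed despite inexact averaging.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that, under Assumptions~\ref{asm:problem} and~\ref{asm:B}, the output $(\bw,\bx)$ of Algorithm~\ref{alg:two} after any $k\ge Cn^3B^2$ rounds lies in $S^\bot\times X$ and satisfies \eqref{eq:rates} with $N$ replaced by $k/(136T_0)$.
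\end{theorem}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

The next theorem saves a factor of $n$ and does not need Assumption~\ref{asm:B}. It also allows directed links, in which case ``connected'' means strongly connected in the definition of $\mu(k)$.

\begin{theorem}\label{thm:three}
Suppose Assumption~\ref{asm:problem} holds, and run Algorithm~\ref{alg:three} on any sequence of directed or undirected graphs. With probability one, the following holds for all $N\ge1$ and all $k$ with $\mu(k)\ge(n-1)(2N+1)$. After $k$ rounds, every node has finished $N$ stages with the complete roster, and $(\bw^N,\hat\bx^N)\in S^\bot\times X$ satisfies \eqref{eq:rates}. In particular, under Assumption~\ref{asm:B} and for $k\ge3nB$, the distance is $O(nBLR/k)$, and the dual and objective errors are $O(n^2B^2LR^2/k^2)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:three}.
\end{proof}

Algorithm~\ref{alg:three} stores $O(n(n+d))$ numbers per node and solves linear systems. Theorem~\ref{thm:three} assumes exact arithmetic and makes no claim about their conditioning. Table~\ref{tab:comp} compares the results with the closest earlier ones.

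\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Method & constraints & analyzed for $B>1$ & objective error\\\hline
Fenchel dual gradient \cite{WuLu,LiuWu} & local & $\surd$ & $O(1/\sqrt k)$\\\hline
DPDA-TV \cite{Hamedani} & local & $\surd$ & $O(\ln^2k/k^2)$\\\hline
Modified ADOM \cite{Yufereva} & common & & $O(\chi^2\ln^2k/k^2)$\\\hline
Kovalev et al.\ \cite{Kovalev24} & none & & $O(\chi^2/k^2)$\\\hline
Algorithms~\ref{alg:one} and~\ref{alg:two} & local & $\surd$ & $O(n^4B^2/k^2)$\\\hline
Algorithm~\ref{alg:three} & local & $\surd$ & $O(n^2B^2/k^2)$\\\hline
\end{tabular}
\vspace*{0.1in}
\caption{\upshape Guarantees for strongly convex problems after $k$ rounds. The first two rows suppress the dependence on the network.}\label{tab:comp}
\end{table}

\section{Lower Bounds}\label{sec:lower}

We now show that Theorems~\ref{thm:one} and~\ref{thm:three} cannot be improved, apart from constants. A \emph{local oracle} of node $i$ is the map $\tilde x_i$, a subgradient of $f_i$, or a proximal map of $f_i$.

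In a \emph{span method}, each node starts with the zero vector. In each round, it may copy any vectors that its neighbors held at the start of the round. Between rounds, it may form linear combinations of its vectors and apply local oracles to them, any finite number of times. The coefficients may depend on anything, and scalars may be exchanged freely. The estimate $x_i^k$ is one of the vectors held after $k$ rounds. This is the model of \cite{Scaman,Kovalev24}, and it contains all three of our algorithms.

We call a span method \emph{oblivious linear}, borrowing a term from \cite{AS16}, if on every sequence of $\delta$-regular graphs the list $\pi_i^t$ of vectors held by node $i$ evolves as
\begin{align}
\pi_i^{t+1}=\Psi_i^t\Bigl(\pi_i^t,\ \sum_{j\in\mathcal{N}_i^t}C_{ij}^t(\pi_i^t,\pi_j^t)\Bigr).\label{eq:obl}
\end{align}
Here $C_{ij}^t$ forms a list of linear combinations, and $\Psi_i^t$ is a finite sequence of linear combinations and oracle calls. The list $\pi_i^0$ is obtained from zero by such a sequence, and $x_i^k$ is a designated entry of $\pi_i^k$. All these operations are fixed in advance. They may depend on $i,j,t,\delta,n,d,B,k,R$ and the convexity parameters, and the lists may have any length. The class contains Algorithm~\ref{alg:one}. It also contains the methods of \cite{WuLu,DIGing,ADOM,Kovalev21,LiLin} when they use Laplacian or Metropolis weights and preset step-sizes.

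\begin{theorem}\label{thm:lower}
Let $n\ge6$ be even, let $B,k\ge1$ be integers, let $L,R>0$, and let $d\ge44k/(nB)+4$.

(a) For every span method, there are a problem satisfying Assumption~\ref{asm:problem} with $\theta_i=1/L$ and $\|\bw^\star\|=R$, and a graph sequence satisfying Assumption~\ref{asm:B}, such that
\begin{align*}
\|\bx^k-\bx^\star\|\ge\frac{LR}{80}\min\Bigl\{1,\frac{nB}k\Bigr\}.
\end{align*}

(b) For every oblivious linear method, there are such a problem and such a graph sequence with
\begin{align*}
\|\bx^k-\bx^\star\|\ge\frac{LR}{2680}\min\Bigl\{1,\frac{n^2B}k\Bigr\}.
\end{align*}
In both parts, the $f_i$ are quadratic and $X_i=\R^d$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The other rates are optimal as well. By \eqref{eq:growthF}, $|F(\bx^k)-F^\star|+R\|P\bx^k\|\ge\|\bx^k-\bx^\star\|^2/(2L)$. By \eqref{eq:growthD}, the dual error of a feasible iterate $\bw^k$ is bounded below in the same way, since the method may output $\tilde\bx(\bw^k)$.

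Part (a) follows the usual argument that limits how fast new coordinates can be discovered. That argument cannot give (b), because information crosses any $B$-connected network in $(n-1)B$ rounds. Instead, we use the fact that the iterates of \eqref{eq:obl} are affine in each adjacency matrix. Two cliques joined by a random pair of links then behave, on average, as if they communicated only with probability $\Theta(1/n^2)$. The Schwarz lemma turns this observation into a bound for actual connected graphs.

\section{Conclusion}\label{sec:concl}

For constrained, strongly convex and nonsmooth problems over $B$-connected networks, in sufficiently high dimension, the optimal distance to the solution after $k$ rounds has order $n^2BLR/k$ for oblivious linear methods and $nBLR/k$ for span methods. Both orders are attained by accelerating the Fenchel dual gradient method, and both can be attained without knowledge of the network. We have not determined whether the factor $nB$ can be reached with messages of $O(d)$ entries when $d$ is much smaller than $n$, or by a numerically stable scheme.

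\appendix

\subsection{Proof of Lemma~\ref{lem:cert}}\label{app:cert}

Since $\bw^\star\in S^\bot$, we have $\langle\bw^\star,\bx\rangle\ge-R\|P\bx\|$. Combining \eqref{eq:cert}, \eqref{eq:growthF} and $D^\star=-F^\star$ gives
\begin{align*}
D(\bw)-D^\star+\frac{\|\bx-\bx^\star\|^2}{2L}\le R\|P\bx\|-\frac A2\|P\bx\|^2\le\frac{R^2}{2A}.
\end{align*}
Both terms on the left are nonnegative. This bounds each of them, and \eqref{eq:growthD} then bounds $\|\tilde\bx(\bw)-\bx^\star\|$. The middle expression is nonnegative, so $\|P\bx\|\le2R/A$. Finally, $F(\bx)\le-D(\bw)\le F^\star$ by \eqref{eq:cert}, and $F(\bx)-F^\star\ge-R\|P\bx\|$ by \eqref{eq:growthF}.

\subsection{Proof of Lemma~\ref{lem:metro}}\label{app:metro}

The coordinates evolve separately, so we may take $d=1$. We also take $k_0=0$, and write $V(\xi)=\|P\xi\|^2$. For a link $e=\{i,j\}$ of round $t$, let $\lambda_e=|\xi_i^t-\xi_j^t|$ and $\delta_e=\max\{\delta_i^t,\delta_j^t\}$. Links of different rounds are counted as distinct. The matrix $W$ of \eqref{eq:metro} is symmetric and stochastic, with diagonal entries at least $1/2$. Hence $0\preceq W\preceq I$ and $I-W^2\succeq I-W$, which gives
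\begin{align}
V(\xi^t)-V(\xi^{t+1})\ge\sum_{e\in\mathcal{E}^t}\frac{\lambda_e^2}{2\delta_e}.\label{eq:energy}
\end{align}
This proves monotonicity. Let $\zeta_1\le\cdots\le\zeta_n$ be the sorted entries of $\xi^0$. We may assume $\Omega:=\zeta_n-\zeta_1>0$. Put $\ell=\Omega/(4n)$ and $\kappa=\ell/4$.

\emph{Step 1: good levels.} Call $s\in[\zeta_1,\zeta_n]$ \emph{good} if it differs from every $\zeta_i$ and, for every $j$, the $j$th closest entry above $s$ and the $j$th closest entry below $s$ are at distance at least $j\ell$ from $s$ whenever they exist. We claim that the good levels have measure at least $\Omega/2$.

Define $\eta_n=\zeta_n$ and $\eta_i=\min\{\zeta_i,\eta_{i+1}-\ell\}$ for $i<n$. Suppose $s$ lies in none of the intervals $[\eta_i-\ell,\eta_i]$. By downward induction, every $i$ with $\zeta_i\ge s$ has $\eta_i\ge s$, and therefore $\eta_i-\ell>s$. If $i$ is the first such index, then $\zeta_{i+j-1}\ge\eta_{i+j-1}\ge\eta_i+(j-1)\ell>s+j\ell$. So the conditions above $s$ fail on a set of measure at most $n\ell$. The same holds below $s$, and the claim follows from $2n\ell=\Omega/2$.

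\emph{Step 2: few values are near a good level when it is first crossed.} Fix a good $s$. Let $\V^+=\{i:\xi_i^0>s\}$ and $\V^-=\V\setminus\V^+$. By connectivity, there is a first round $t<k_1$ in which a link joins these two sets. Put $\rho_i=|\xi_i^t-s|$.

Before round $t$, the values on $\V^+$ are multiplied by a doubly stochastic matrix. The sum of any $j$ of them at time $t$ is therefore at least the sum of the $j$ smallest initial ones. Thus $\sum(\xi_i^t-s)\ge\ell j(j+1)/2$ over any $j$ nodes of $\V^+$. In particular, these values remain above $s$, and any $j$ nodes of $\V^+$ include one with $\rho_i\ge(j+1)\ell/2$. The symmetric statements hold for $\V^-$. Among any $j$ nodes, at least $j/2$ are on the same side, so
\begin{align}
\text{any $j\ge1$ nodes include one with }\rho_i>\kappa j.\label{eq:sparse}
\end{align}

\emph{Step 3: a long link near $s$.} Call a link \emph{long} if $\lambda_e\ge\kappa\delta_e/4$. We claim that round $t$ has a long link $e$ with an endpoint $i$ such that $\rho_i\le\lambda_e$. Let $U=\{i:\rho_i\le\kappa\delta_i^t/2\}$.

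If $U$ is empty, a link $e=\{i,j\}$ joining $\V^+$ and $\V^-$ has $\lambda_e=\rho_i+\rho_j>\kappa\delta_e/2$, which proves the claim. Otherwise, choose $i\in U$ of largest degree. This degree is positive because $\rho_i>0$. By \eqref{eq:sparse}, $i$ has a neighbor $j$ with $\rho_j>\kappa\delta_i^t\ge2\rho_i$. The link $e=\{i,j\}$ satisfies $\lambda_e\ge\rho_j-\rho_i\ge\rho_j/2\ge\rho_i$. If $\delta_j^t\le\delta_i^t$, then $\lambda_e>\kappa\delta_e/2$. If $\delta_j^t>\delta_i^t$, then $j\notin U$, so $\lambda_e\ge\rho_j/2>\kappa\delta_e/4$. In both cases $e$ is long.

\emph{Step 4: summation.} The levels within distance $\lambda_e$ of an endpoint value of $e$ form an interval of length $3\lambda_e$. By Step 3, these intervals, taken over the long links of rounds $0,\ldots,k_1-1$, cover the good levels. Hence $\sum_{e\text{ long}}\lambda_e\ge\Omega/6$, and \eqref{eq:energy} gives
\begin{align*}
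V(\xi^0)-V(\xi^{k_1})\ge\frac\kappa8\sum_{e\text{ long}}\lambda_e\ge\frac{\Omega^2}{768n}\ge\frac{V(\xi^0)}{192n^2},
\end{align*}
where the last step uses $V(\xi^0)\le n\Omega^2/4$. Finally, any $T_0$ consecutive rounds contain at least $619n^2$ complete windows, and $e^{-619/192}<1/25$.

\subsection{Proofs of Lemma~\ref{lem:descent} and Theorem~\ref{thm:one}}\label{app:descent}

Let $A_r=r(r+1)/(16L)$. Then $A_{r+1}=A_r+a_r$, $\tau_r=a_r/A_{r+1}$ and $La_r^2\le A_{r+1}/4$. In particular, $\hat\bx^N=A_N^{-1}\sum_{r<N}a_r\bx^r\in X$. Define
\begin{align*}
\Delta^r=\bs^r-\bu^{r+1},\qquad\bp^r=P\bu^r,\qquad\bq^r=a_rP\bx^r,\qquad\bv^r=\bz^r-\bp^r.
\end{align*}
Since $\Delta^r\in S^\bot$ and $\bz^{r+1}=\bz^r-\Delta^r$, all $\bz^r$ and $\bw^r$ lie in $S^\bot$. Moreover, $\Delta^r=\bp^r+\bq^r-\bp^{r+1}$. It follows that $\bv^{r+1}=\bv^r-\bq^r$, and so $\bv^N=-A_NP\hat\bx^N$. From \eqref{eq:mix} we get $5\|\bp^{r+1}\|\le\|\Delta^r+\bp^{r+1}\|$, and hence
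\begin{align}
\|\bp^{r+1}\|\le\|\Delta^r\|/4.\label{eq:buffer}
\end{align}

We have $\nabla D(\by^r)=\bx^r$, $D(\by^r)=\langle\by^r,\bx^r\rangle-F(\bx^r)$ and $\bw^{r+1}-\by^r=-\tau_r\Delta^r$. The Lipschitz continuity of $\nabla D$ and the definition of $D$ give
\begin{align*}
D(\bw^{r+1})\le\langle\bw^{r+1},\bx^r\rangle-F(\bx^r)+\frac{L\tau_r^2}2\|\Delta^r\|^2,\qquad D(\bw^r)\ge\langle\bw^r,\bx^r\rangle-F(\bx^r).
\end{align*}
Since $A_{r+1}\bw^{r+1}-A_r\bw^r=a_r\bz^{r+1}\in S^\bot$, these imply
\begin{align}
A_{r+1}D(\bw^{r+1})-A_rD(\bw^r)+a_rF(\bx^r)\le\langle\bq^r,\bz^{r+1}\rangle+\frac18\|\Delta^r\|^2.\label{eq:onestep}
\end{align}
Using $\bz^{r+1}=\bv^{r+1}+\bp^{r+1}$ and $\bq^r-\bp^{r+1}=\Delta^r-\bp^r$, we find
\begin{align*}
2\langle\bq^r,\bz^{r+1}\rangle&=\|\bv^r\|^2-\|\bv^{r+1}\|^2-\|\bq^r\|^2+2\langle\bq^r,\bp^{r+1}\rangle\\
&=\|\bv^r\|^2-\|\bv^{r+1}\|^2-\|\Delta^r-\bp^r\|^2+\|\bp^{r+1}\|^2\\
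&\le\|\bv^r\|^2-\|\bv^{r+1}\|^2-\tfrac12\|\Delta^r\|^2+\|\bp^r\|^2+\|\bp^{r+1}\|^2.
\end{align*}
Now sum \eqref{eq:onestep} over $r<N$. With $\bv^0=\bp^0=0$, \eqref{eq:buffer} and the convexity of $F$, we obtain
\begin{align*}
A_N\bigl(D(\bw^N)+F(\hat\bx^N)\bigr)+\frac12\|\bv^N\|^2\le\Bigl(\frac18-\frac14+\frac1{16}\Bigr)\sum_{r<N}\|\Delta^r\|^2=-\frac1{16}\sum_{r<N}\|\Delta^r\|^2.
\end{align*}
The vector $\bw^N$ is a convex combination of $\bz^1,\ldots,\bz^N$, and $\bz^r=-\sum_{t<r}\Delta^t$. Therefore $\|\bw^N\|^2\le N\sum_{r<N}\|\Delta^r\|^2$. Dividing by $A_N$ proves \eqref{eq:master}.

For Theorem~\ref{thm:one}, Lemma~\ref{lem:metro} gives \eqref{eq:mix}. Hence \eqref{eq:cert} holds with $A=N^2/(16L)\le A_N$, and Lemma~\ref{lem:cert} yields \eqref{eq:rates}.

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

Each $N_i$ is a power of two and is at most $2^j$ in phase $j$, so the algorithm is well defined. Call phase $j$ \emph{reliable} if $2^j\ge nB$. Each line of such a phase contains $n-1$ complete windows. Every window spreads a maximum to at least one more node, until all nodes have it. So in a reliable phase, all nodes have the correct $L$, the same $N$ and the same $m_i=m$, and they make the same decision.

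\emph{Step 1: an accepted pair is accurate.} In a reliable phase $\bw\in S^\bot$, because \eqref{eq:metro} preserves sums. With $\bar x$ the mean of the $\hat x_i$,
\begin{align}
c:=\sum_ic_i=D(\bw)+F(\hat\bx)+\frac A4\bigl(\|P\hat\bx\|^2+n\|m-\bar x\|^2\bigr).\label{eq:sumc}
\end{align}
Acceptance implies $c\le0$, so \eqref{eq:cert} holds with $A/2$ in place of $A$.

\emph{Step 2: a cautious guess is accepted.} Let $\nu=\lceil\log_2n\rceil+4$ and $M=\lfloor2^j/T_0\rfloor$, and suppose $M\ge\max\{N,\nu\}$. Then the phase is reliable and $T\ge T_0$, so \eqref{eq:master} holds. By Lemma~\ref{lem:metro}, $2^j$ rounds of \eqref{eq:metro} multiply the disagreement by at most $\sigma=5^{-M}$. Also, $5^M=2^M(5/2)^M\ge16n\cdot2M$, so $\sigma\le1/(32nN)$.

The vector $m$ is one node's result, so $\|m-\bar x\|\le\sigma\|P\hat\bx\|$. Since $n\sigma^2\le1$, \eqref{eq:sumc} and \eqref{eq:master} give $c\le-\|\bw\|^2/(16NA)\le0$. On the other hand, the definition of $d_i$ gives
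\begin{align*}
c_i\ge\langle w_i,\hat x_i-m\rangle+\frac A4\|\hat x_i-m\|^2\ge-\frac{\|w_i\|^2}A.
\end{align*}
Therefore $\sum_i|c_i|\le c+2\|\bw\|^2/A\le32N|c|$. After the $c_i$ are averaged, every node holds a value of at most $c/n+32N\sigma|c|\le0$, and all nodes accept.

\emph{Step 3: growth of the guess.} Let $N^{(j)}$ be the common value of $N$ in a reliable phase $j$, and let $\gamma_j=T_0N^{(j)}/2^j$. Let $j_1$ be the first phase with $2^{j_1}\ge\nu T_0$, so that $\gamma_{j_1}>1/(2\nu)$. For $j\ge j_1$, if $\gamma_j\le1$, then Step 2 gives $N^{(j+1)}=4N^{(j)}$ and $\gamma_{j+1}=2\gamma_j$. If $\gamma_j>1$, then $\gamma_{j+1}>1/2$, because $N^{(j)}$ never decreases. By induction, $\gamma_j\ge\min\{1/2,2^{j-j_1}/(2\nu)\}$. Hence $N^{(j)}\ge2^j/(2T_0)$ whenever $2^j\ge2\nu^2T_0$.

Now let $k\ge12T_0\max\{2\nu^2,4nB\}$. This threshold is $O(n^3B^2)$. Let $j$ be the first phase that is unfinished after $k$ rounds, so that $2^j>k/12$. Then $N^{(j)}\ge2^j/(2T_0)\ge2nB$, whereas $N<2nB$ in the first reliable phase. So some reliable phase before $j$ was accepted. The last such phase produced the current output, and it had $N\ge N^{(j)}/4\ge k/(96T_0)$. By Step 1, the output satisfies \eqref{eq:cert} with parameter $N^2/(32L)\ge(k/(136T_0))^2/(16L)$. Lemma~\ref{lem:cert} completes the proof.

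\subsection{Proof of Theorem~\ref{thm:three}}\label{app:three}

The labels are distinct with probability one. For every nonempty proper subset of $\V$, a connected interval contains a link that leaves it and a link that enters it. Hence all rosters are complete after $n-1$ disjoint connected intervals. A node with the complete roster never restarts and uses only messages that carry the complete roster. We consider only such nodes and messages.

In stage $r$, every vector of $Z_i$ has the form $(\alpha,\sum_j\alpha_js_j^r)$, where $\alpha_j=0$ if node $j$ has not yet begun stage $r$. This has two consequences. First, $u_i^{r+1}$ is the exact mean of the $s_j^r$, so \eqref{eq:mix} holds and Lemmas~\ref{lem:descent} and~\ref{lem:cert} give \eqref{eq:rates}. Second, no node finishes stage $r$ before all nodes have begun it. It remains to show that, once all nodes have begun stage $r$, all of them finish it within $2(n-1)$ further connected intervals.

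Suppose no node finishes stage $r$ by the end of the first $n-1$ of these intervals. For $U\subseteq\V$, let $Z_U=\sum_{i\in U}Z_i$. If $Z_j\not\subseteq Z_U$ at the start of a round, then the Gaussian vector sent by $j$ lies outside $Z_U$ with probability one. There are countably many such events, so we may assume that all of them occur. We claim that after $t\le n-1$ intervals,
\begin{align}
\dim Z_U\ge\min\{n,|U|+t\}\qquad\text{for all nonempty }U\subseteq\V.\label{eq:rank}
\end{align}
This holds for $t=0$, since $(e_i,s_i^r)\in Z_i$. Suppose it holds for $t$ but fails for $t+1$ and some $U$. Then $\dim Z_U=|U|+t<n$ throughout interval $t+1$. During that interval, some $j\notin U$ sends a message to a node of $U$. By \eqref{eq:rank} for $U\cup\{j\}$, we have $Z_j\not\subseteq Z_U$. So $Z_U$ grows, a contradiction.

Taking $t=n-1$ in \eqref{eq:rank} gives $\dim Z_i=n$. Thus $Z_i$ contains a vector $(\mathbf{1}_n/n,u)$, contrary to our supposition. So some node finishes stage $r$ within $n-1$ intervals. As long as some node has not finished, those that have finished remain in stage $r+1$, and each connected interval passes the average to at least one more node. Another $n-1$ intervals therefore suffice.

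\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\emph{The problem.} Let $m=n/2$, $\V_1=\{1,\ldots,m\}$ and $\V_2=\{m+1,\ldots,n\}$. Fix an integer $J\ge1$ with $2J\le d$. Define $g_0=e_1$, $g_j=e_j-e_{j+1}$ for $1\le j<2J$, and $g_{2J}=e_{2J}$. For $0<\varepsilon\le L/2$ and $\beta>0$, let
\begin{align*}
Q_1=\varepsilon I+\frac L4\sum_{j\text{ even}}g_jg_j^T,\qquad Q_2=\varepsilon I+\frac L4\sum_{j\text{ odd}}g_jg_j^T,\qquad b_1=-\frac{L\beta}4e_1,\qquad b_2=0.
\end{align*}
For $i\in\V_a$, $a\in\{1,2\}$, take $X_i=\R^d$ and $f_i(x)=\frac12(x-b_a)^TQ_a^{-1}(x-b_a)$. The vectors $g_j$ of one parity are orthogonal, so $0\prec Q_a\preceq LI$. Thus Assumption~\ref{asm:problem} holds with $\theta_i=1/L$, and $\tilde x_i(w)=Q_aw+b_a$.

The unique dual optimum equals $\omega$ on $\V_1$ and $-\omega$ on $\V_2$, where $(Q_1+Q_2)\omega=-b_1$. The primal solution is $x^\star=-Q_2\omega$. The vector $\omega$ is supported on the first $2J$ coordinates, where $Q_1+Q_2$ tends to $L/4$ times the tridiagonal matrix with entries $-1,2,-1$ as $\varepsilon\to0$. In this limit, for $1\le j\le2J$,
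\begin{align*}
\omega_j=\beta\Bigl(1-\frac j{2J+1}\Bigr),\qquad|x_j^\star|=\frac{L\beta}{4(2J+1)},\qquad\|\omega\|^2\le\frac{2J\beta^2}3.
\end{align*}
Let $\mathbf t$ be obtained from $\bx^\star$ by setting the first $J$ coordinates of every block to zero. In the limit, $\|\mathbf t\|/\|\bw^\star\|\ge L\sqrt{3/2}/(4(2J+1))>L/(10J)$. We fix $\varepsilon$ so small that this strict inequality persists, and then scale $\beta$ so that $\|\bw^\star\|=R$. Then
\begin{align}
\|\mathbf t\|\ge LR/(10J).\label{eq:tail}
\end{align}

Let $E_j=\operatorname{span}\{e_1,\ldots,e_j\}$, with $E_0=\{0\}$ and $E_j=\R^d$ for $j\ge d$. For $\ell\ge0$, let $U_\ell^1=E_j$ for the odd $j\in\{\ell,\ell+1\}$, and let $U_\ell^2=E_j$ for the even one. Then $U_\ell^a$ contains $b_a$ and is invariant under $Q_a$. Hence every local oracle of a node in $\V_a$ is an affine map whose linear part preserves each $U_\ell^a$ and whose constant part lies in $U_0^a$. Also,
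\begin{align}
U_\ell^a\subseteq E_{\ell+1}\subseteq U_{\ell+1}^{a'}\qquad\text{for all }a,a'\in\{1,2\}.\label{eq:nest}
\end{align}
Call the last round of each window \emph{active}. The first $k$ rounds contain $K=\lfloor k/B\rfloor$ active rounds.

\emph{Part (a).} Take $J=\lfloor6k/(nB)\rfloor+2$, so that $2J\le d$. Say that a node of $\V_a$ has level at most $\ell$ if all its vectors lie in $U_\ell^a$. Local computation does not raise the level, and initially all levels are $0$.

Let the inactive rounds have no links. Group the active rounds into batches of $q=\lfloor m/2\rfloor\ge n/6$. In the $r$th round of a batch, use the paths $(1,2,\ldots,m)$ and $(m+1,\ldots,n)$, together with the link $\{2r,m+2r\}$. This graph is connected.

Suppose all levels are at most $\ell$ when a batch begins. We claim that after its $r$th round all levels are at most $\ell+1$, and the nodes beyond position $2r$ in each path still have level at most $\ell$. Indeed, by induction, the nodes in positions $2r$ and beyond have level at most $\ell$ before that round. This includes both ends of the extra link, so the claim follows from \eqref{eq:nest}. After $k$ rounds, all levels are thus at most $\lceil K/q\rceil\le J-1$, and every $x_i^k$ lies in $E_J$. By \eqref{eq:tail}, $\|\bx^k-\bx^\star\|\ge\|\mathbf t\|\ge LR/(10J)$. Since $J\le8\max\{1,k/(nB)\}$, part (a) follows.

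\emph{Part (b).} Take $J=\lfloor132k/(n^2B)\rfloor+2$, so that again $2J\le d$. Let $\Gamma_0$ be the adjacency matrix of the two disjoint cliques on $\V_1$ and $\V_2$. Call a graph sequence \emph{admissible} if it uses $\Gamma_0$ in the inactive rounds and connected $(m-1)$-regular graphs in the active rounds. Such a sequence satisfies Assumption~\ref{asm:B}. All its graphs are $(m-1)$-regular, so the method follows one fixed recursion \eqref{eq:obl} on all admissible sequences.

Suppose, for a contradiction, that $\|\bx^k-\bx^\star\|\le\|\mathbf t\|/2$ on every admissible sequence. The linear functional $\phi(\bx)=\mathbf t^T\bx/\|\mathbf t\|^2$ satisfies $\phi(\bx^\star)=1$, so
\begin{align}
1/2\le\phi(\bx^k)\le3/2\qquad\text{on every admissible sequence}.\label{eq:box}
\end{align}

\emph{Step 1: a polynomial.} Replace the sum in \eqref{eq:obl} by $\sum_{j\ne i}[\Gamma^t]_{ij}C_{ij}^t(\pi_i^t,\pi_j^t)$, where $\Gamma^t$ is an arbitrary complex matrix. On our problem the maps $\Psi_i^t$ are affine, so the recursion remains well defined, and $\bx^k$ is affine in each $\Gamma^t$ separately. Let $\Gamma_1$ have entries $(m-1)/m$ between the two groups and $0$ within them, and put $\Gamma(p)=(1-p)\Gamma_0+p\Gamma_1$. Let $h(p)$ be the value of $\phi(\bx^k)$ when $\Gamma(p)$ is used in every active round and $\Gamma_0$ in the others. Then $h$ is a polynomial.

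We claim that in every vector held by a node of $\V_a$, the coefficient of $p^\ell$ lies in $U_\ell^a$. This holds initially, and it is preserved by the maps $\Psi_i^t$ and by the terms with $\Gamma_0$, which stay within a group. The terms with $p(\Gamma_1-\Gamma_0)$ raise the power of $p$ by one, so they preserve it by \eqref{eq:nest}. For $\ell<J$, the coefficient of $p^\ell$ in each $x_i^k$ therefore lies in $E_J$. Since $\phi$ ignores the first $J$ coordinates, $h(p)$ is divisible by $p^J$.

\emph{Step 2: two mixtures of connected graphs.} The matrix $\Gamma(1)$ is the mean adjacency matrix of the complete bipartite graph between $\V_1$ and $\V_2$ with a uniformly random perfect matching removed. Next, start from the two cliques and choose uniformly random ordered pairs of distinct nodes $(i,i')$ in $\V_1$ and $(j,j')$ in $\V_2$. Replace the links $\{i,i'\}$ and $\{j,j'\}$ by $\{i,j\}$ and $\{i',j'\}$. Each link within a group is removed with probability
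\begin{align*}
p_0=\frac2{m(m-1)}\le\frac{12}{n^2}\le\frac13.
\end{align*}
Each link between the groups appears with probability $2/m^2=p_0(m-1)/m$. So the mean adjacency matrix is $\Gamma(p_0)$. Since $m\ge3$, both constructions always give connected $(m-1)$-regular graphs.

By separate affinity, \eqref{eq:box} remains true when each active round uses either $\Gamma(p_0)$ or $\Gamma(1)$. In particular, $h(p_0)\ge1/2$.

\emph{Step 3: the Schwarz lemma.} For complex $p$,
\begin{align*}
\Gamma(p)=\frac{1-p}{1-p_0}\Gamma(p_0)+\frac{p-p_0}{1-p_0}\Gamma(1),
\end{align*}
and the two coefficients sum to one. On the circle $|p|=3p_0$, their absolute values sum to at most $(1+7p_0)/(1-p_0)\le1+12p_0$. Expanding in each of the $K$ active rounds and using Step 2 gives $|h(p)|\le\frac32e^{12p_0K}$ on this circle. The maximum modulus principle, applied to the polynomial $h(p)/p^J$, now yields
\begin{align*}
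\frac12\le h(p_0)\le3^{-J}\cdot\frac32e^{12p_0K}.
\end{align*}
Hence $J-1\le12p_0K/\ln3\le11p_0K\le132k/(n^2B)$, which contradicts the choice of $J$.

Some admissible sequence therefore gives $\|\bx^k-\bx^\star\|>\|\mathbf t\|/2\ge LR/(20J)$. Since $J\le134\max\{1,k/(n^2B)\}$, part (b) follows.

\end{document}
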